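\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oW}{\overline{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hto}{\stackrel{\rm Haus}{\longrightarrow}}

\title{Limits of cycle matroids of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

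\begin{document}
\maketitle

\begin{abstract}
We assign an explicit submodular setfunction to every graphon, and show that it is the limit of the cycle matroids of any graph sequence converging to the graphon, once $o(n^2)$ edges are deleted. The cycle matroids of all such sequences converge without deletion if and only if the graphon vanishes on no rectangle of positive measure. We also characterize the graph sequences, dense or not, whose cycle matroids have the same limit as those of complete graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Bérczi, Borbényi, Lovász and Tóth introduced quotient-convergence of submodular setfunctions in~\cite{BBLTconv}. They proved in~\cite{BBLTgraphing} that the cycle matroids of a local-global convergent sequence of bounded-degree graphs converge to the matroid of a graphing, as defined in~\cite{Lgraphing}. In~\cite{BBLTseq} they showed that the analogous statement for dense graphs is false in general, but true if the limit graphon is positive almost everywhere; the limit is then independent of the graphon, and its description was left open. Later work deals with graphings~\cite{BTT} and measurable matroids~\cite{BIS}, and we know of no further progress in the dense case.

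In this paper we treat all graphons. We show that a graphon $W$ forces the convergence of cycle matroids \emph{if and only if} it vanishes on no rectangle of positive measure (Theorem~\ref{thm:force}). For an \emph{arbitrary} $W$ we construct a setfunction $\rho_W$, and prove that the cycle matroids of every sequence $G_n\to W$ converge to $\rho_W$ after the deletion of $o(n^2)$ edges; for $W$-random graphs no deletion is needed (Theorem~\ref{thm:main}). The case $W\equiv1$ describes the limit found in~\cite{BBLTseq}. We also determine when two graphons have the same limit (Theorem~\ref{thm:unique}). Finally, density can be dispensed with: a graph sequence has the same limit as the complete graphs if and only if it has almost perfect clique tilings of every order and no bipartite holes of linear size (Theorem~\ref{thm:complete}).

Two ideas are taken from the proof of~\cite[Theorem 5.2]{BBLTseq}: recording at each node the colors in which it lies in a large component, and copying a small colored graph into disjoint cliques of a large one. Other sources are indicated where they are used.

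\section{Preliminaries}

\subsection{Definitions}

Let $\varphi$ be a setfunction on a set algebra. For a family $\bX=(X_1,\dots,X_k)$ of sets in the algebra and $A\subseteq[k]$, put $X_A=\bigcup_{i\in A}X_i$ and $(\varphi/\bX)(A)=\varphi(X_A)$. The functions $\varphi/\bX$ are the \emph{$k$-crops} of $\varphi$, and they form the set $T_k(\varphi)$. Those for which $\bX$ is a partition, with empty classes allowed, are the \emph{$k$-quotients}, and they form the set $Q_k(\varphi)$. We measure distances in $\mathbb R^{2^k}$ in the $\ell^\infty$ norm $\|\cdot\|$. A sequence $(\varphi_n)$ is \emph{quotient-convergent} if $Q_k(\varphi_n)$ converges in Hausdorff distance for every $k$, and it \emph{quotient-converges to} $\varphi$ if $Q_k(\varphi_n)\hto Q_k(\varphi)$ for every $k$. \emph{Crop-convergence} is defined with $T_k$ in place of $Q_k$.

Passing to the atoms generated by $X_1,\dots,X_k$ shows that $T_k(\varphi)$ is the image of $Q_{2^k}(\varphi)$ under a linear map that does not depend on $\varphi$; compare~\cite[Lemma 3.1]{BBLTseq}. So two sequences with the same quotient limit have the same crop limit.

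All finite graphs are simple. For a graph $G=(V,E)$ and $X\subseteq E$, the rank $r(X)$ is $|V|$ minus the number of components of $(V,X)$, and $\rho_G=r/|V|$. We write $Q_k(G)$ and $T_k(G)$ for $Q_k(\rho_G)$ and $T_k(\rho_G)$, and call a partition $\bX$ of $E$ a \emph{coloring}. A component is \emph{nontrivial} if it has an edge, and $X$ \emph{touches} the endpoints of its edges. Thus
\begin{equation}\label{eq:touch}
\#\{\text{nodes touched by }X\}=r(X)+\#\{\text{nontrivial components of }X\}.
\end{equation}
In every graph sequence $(G_n)$, the number of nodes is assumed to tend to infinity. To shorten formulas we write $n$ for $|V(G_n)|$; no argument requires the orders to be distinct or consecutive.

\subsection{Graph limits}

For background we refer to~\cite{Lbook}. Lebesgue measure is denoted by $\lambda$, and all subsets of $[0,1]^m$ are Borel.

\paragraph{Graphons.} A graphon is a symmetric Borel function $W\colon[0,1]^2\to[0,1]$. If $G$ is a graph on $[n]$, then node $v$ corresponds to the interval $[(v-1)/n,v/n)$, a node set $Z$ to the union $\widehat Z$ of its intervals, and the adjacency matrix to a graphon $W_G$. We use the cut norm $\|U\|_\square=\sup_{I,J}|\int_{I\times J}U|$, and the cut distance $\delta_\square$ obtained from it by taking the infimum over measure-preserving rearrangements. If $G_n\to W$, then the nodes can be labeled so that $\|W_{G_n}-W\|_\square\to0$ \cite[Theorem 11.59]{Lbook}. We always use such a labeling.

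A sequence of sets $Z_n\subseteq V(G_n)$ has \emph{density} $g\colon[0,1]\to[0,1]$ if the indicators of $\widehat Z_n$ tend to $g$ in the weak$^*$ topology of $L^\infty$. By compactness, every sequence has a subsequence with a density. This device is common in the study of tilings and independent sets in graphons~\cite{HHP,HR}. For a graph $F$ on $[m]$ and functions $g_1,\dots,g_m\colon[0,1]\to[0,1]$, let
\[
t(F,W;g)=\int_{[0,1]^m}\prod_{uv\in E(F)}W(x_u,x_v)\prod_{u=1}^m g_u(x_u)\,dx .
\]

\begin{lem}\label{lem:count}
Let $G_n\to W$, and let $Z_{u,n}\subseteq V(G_n)$ have density $g_u$ for $u\in[m]$. Then the number of homomorphisms $F\to G_n$ that map each $u$ into $Z_{u,n}$ is $(t(F,W;g)+o(1))\,n^m$.
\end{lem}
\begin{proof}
The number is $n^m\,t(F,W_{G_n};h_n)$, where $h_{u,n}$ is the indicator of $\widehat Z_{u,n}$. Replacing $W_{G_n}$ by $W$ one edge at a time changes the integral by at most $|E(F)|\cdot\|W_{G_n}-W\|_\square$. Moreover, $\prod_u h_{u,n}(x_u)$ tends to $\prod_u g_u(x_u)$ in the weak$^*$ sense, because product functions span a dense subspace of $L^1([0,1]^m)$.
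\end{proof}

\paragraph{Zero rectangles.} We call $I\times J$ a \emph{zero rectangle} of $W$ if $W=0$ almost everywhere on it, and a \emph{zero square} if also $I=J$. By Lemma~\ref{lem:count}, if $Z_n$ and $Z'_n$ have densities $g$ and $g'$ and are joined by $o(n^2)$ edges, then $\{g>0\}\times\{g'>0\}$ is a zero rectangle.

Choose a countable family of zero rectangles, closed under transposition, whose union has the largest possible measure. This union contains every zero rectangle up to a null set. The indicator $\oW$ of its complement is the \emph{hull} of $W$; a similar notion of support is used in operator theory~\cite{EKS}. Clearly $W\le\oW$ almost everywhere, and $W$ and $\oW$ have the same zero rectangles.

\begin{lem}\label{lem:hull}
If $t(F,W;g)=0$, then $t(F,\oW;g)=0$.
\end{lem}
\begin{proof}
We replace $W$ by $\oW$ one edge $uv$ at a time. With all other variables fixed, the integral over $x_u$ and $x_v$ has the form $\iint f(x_u)W(x_u,x_v)f'(x_v)\,dx_u\,dx_v$, where $f,f'\ge0$. It vanishes if and only if $\{f>0\}\times\{f'>0\}$ is a zero rectangle, and this condition is the same for $W$ and $\oW$.
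\end{proof}

The next fact is an elementary case of the purification theorem of~\cite{DWW}.

\begin{lem}\label{lem:pure}
If $p_1,\dots,p_s\ge0$ are Borel functions on $[0,1]^m$ with sum $1$, then there is a partition of $[0,1]^m$ into sets $I_a\subseteq\{p_a>0\}$ with $\lambda(I_a)=\int p_a$.
\end{lem}
\begin{proof}
Classify the points $x$ by the set $\{a\colon p_a(x)>0\}$, and split each class $C$ into parts of measures $\int_Cp_a$, with $a$ running through that set.
\end{proof}

\paragraph{Random types.} Let $y_1,y_2,\dots$ be independent uniform points of $[0,1]$. For a given $n$, let $x_1<\dots<x_n$ be the first $n$ of them in increasing order. We call $x_v$ the \emph{type} of node $v\in[n]$, and put $V_n(I)=\{v\colon x_v\in I\}$. For a graphon $U$, let $U_n$ be the step function with value $U(x_u,x_v)$ on the cell of $(u,v)$ if $u\ne v$, and $0$ on the diagonal cells. The random graph $\bbG(n,U)$ is obtained by joining $u$ and $v$ with probability $U(x_u,x_v)$, independently. We recall a standard fact.

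\begin{lem}\label{lem:types}
For every set $I$ and graphon $U$, almost surely $\lambda(\widehat{V_n(I)}\triangle I)\to0$, $\|U_n-U\|_1\to0$, and $\|W_{\bbG(n,U)}-U\|_\square\to0$.
\end{lem}
\begin{proof}
For finite unions of intervals, and for step functions whose steps are intervals, the first two assertions follow from the law of large numbers. They extend to all $I$ and $U$ by approximation, since almost surely $|V_n(I\triangle I')|/n\to\lambda(I\triangle I')$ and $\|U_n-U'_n\|_1\to\|U-U'\|_1$; the latter is the strong law for $U$-statistics. Finally, Hoeffding's inequality and a union bound over the $4^n$ pairs of node sets give $\|W_{\bbG(n,U)}-U_n\|_\square\to0$ almost surely.
\end{proof}

In particular, if $I$ satisfies the first assertion and $Z_n$ has density $g$, then $Z_n\cap V_n(I)$ has density $g\one_I$. Note also that almost surely no pair $(y_i,y_j)$ with $i\ne j$ falls into a given null set.

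\subsection{Convergence in Hausdorff distance}

Let $K_n$ and $K$ be nonempty subsets of a compact cube, with $K$ closed. By compactness, $K_n\hto K$ holds if and only if the following two conditions hold:
\begin{enumerate}[label=(H\arabic*)]\itemsep0em
\item if $\psi_n\in K_n$, then every limit point of $(\psi_n)$ belongs to $K$;
\item $\dist(\psi,K_n)\to0$ for every $\psi$ in a dense subset of $K$.
\end{enumerate}

\section{Colorings and patterns}

A \emph{$k$-pattern} $P$ on a finite set $V$ consists of a \emph{list} $L(v)\subseteq[k]$ for each $v\in V$, and disjoint sets $F_1,\dots,F_k$ of edges on $V$. We write $F=F_{[k]}$, and call the maximum degree of $(V,F)$ the \emph{degree} of $P$. A component of $(V,F_A)$ is \emph{$A$-free} if none of its lists meets $A$. Let
\[
\psi_P(A)=1-\frac{\#\{A\text{-free components}\}}{|V|}.
\]
Equivalently, $|V|\,\psi_P(A)$ is the rank of the graph obtained from $F_A$ by joining a new node to every $v$ with $L(v)\cap A\ne\emptyset$. Changing one list or deleting one edge changes $\psi_P$ by at most $1/|V|$. For a disjoint union of patterns, $\psi_P$ is the average over the parts, weighted by their sizes.

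The two lemmas of this section allow us to move between colorings and patterns.

\begin{lem}\label{lem:topattern}
For every graph $G=(V,E)$, every $\psi\in Q_k(G)$ and every $N\ge1$, there is a $k$-pattern $P$ on $V$ of degree at most $kN$ such that $\|\psi_P-\psi\|\le1/N$ and $F\subseteq E$, the endpoints of every edge in $E\setminus F$ have intersecting lists, and isolated nodes of $G$ have empty lists.
\end{lem}
\begin{proof}
Let $\psi=\rho_G/\bX$. Put $i\in L(v)$ if the component of $X_i$ containing $v$ has more than $N$ nodes, and let $F_i$ consist of the edges in the other components of $X_i$. The $A$-free components of $P$ are exactly those components of $X_A$ in which no list meets $A$. Every other component of $X_A$ has more than $N$ nodes, so $\|\psi_P-\psi\|\le1/N$. The remaining assertions are immediate.
\end{proof}

\begin{lem}\label{lem:tocoloring}
For all $k,\Delta$ and $0<\eps<1$ there is a $d$ with the following property. Let $G=(V,E)$ be a graph, and let $P$ be a $k$-pattern on $V$ of degree at most $\Delta$, with $F\subseteq E$. Suppose that the endpoints of every edge in $E\setminus F$ have intersecting lists, and that at most $\eps|V|$ nodes have a nonempty list and degree less than $d$ in $G$. Then $\dist(\psi_P,Q_k(G))\le3\eps$.
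\end{lem}
\begin{proof}
Put each node into a set $H$ independently with probability $\eps$. Let $B$ be the set of nodes that have a nonempty list and send fewer than $k$ edges of $E\setminus F$ to $H$. If $d$ is large, then a node of degree at least $d$ lies in $B$ with probability at most $\eps$. So we can fix $H$ with $|H\cup B|\le3\eps|V|$.

Give color $i$ to the edges of $F_i$. For each $v\notin H\cup B$, choose $|L(v)|$ edges of $E\setminus F$ from $v$ to $H$, and give them the different colors of $L(v)$. No edge is chosen twice. Give every remaining edge a color that is on the lists of both endpoints. Let $\bX$ be the resulting coloring.

A node $v\notin H\cup B$ is incident with an edge of $X_A\setminus F$ if and only if $L(v)\cap A\neq\emptyset$, and in that case it is joined to $H$ by an edge of $X_A$. Hence a set disjoint from $H\cup B$ is a component of $X_A$ if and only if it is an $A$-free component of $P$. The numbers of the two kinds of components therefore differ by at most $|H\cup B|$.
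\end{proof}

\section{The limit of complete graphs}

We begin with the limit that appears in~\cite{BBLTseq}. Call a pattern \emph{intersecting} if $L(u)\cap L(v)\neq\emptyset$ for all $u$ and $v$, including $u=v$. Let $\bQ_k$ be the closure of the set of functions $\psi_P$, where $P$ is an intersecting $k$-pattern, and let $\bT_k$ be the closure of $\bigcup_mT_k(K_m)$.

A sequence $(G_n)$ is \emph{tileable} if, for every fixed $q$, the graph $G_n$ contains node-disjoint copies of $K_q$ covering all but $o(n)$ nodes. A \emph{hole} of size $s$ is a pair of disjoint $s$-element node sets with no edge between them (see~\cite{MY}). The sequence is \emph{hole-free} if the largest hole of $G_n$ has size $o(n)$.

\begin{thm}\label{thm:complete}
Let $(G_n)$ be any sequence of graphs.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $T_k(G_n)\hto\bT_k$ for every $k$ if and only if $(G_n)$ is tileable.
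\item $Q_k(G_n)\hto\bQ_k$ for every $k$ if and only if $(G_n)$ is tileable and hole-free.
\end{enumerate}
\end{thm}

Complete graphs satisfy both conditions, so $\bT_k$ and $\bQ_k$ are the limits of their crop sets and quotient sets. The main difficulty is the necessity of the tilings.

\subsection{Recognizing cliques from ranks}

The configuration below resembles the frames used in coordinatization theorems. Rigidity results of a different kind, for bounded-degree graphs and edge bijections, are proved in~\cite{BTT}.

\begin{lem}\label{lem:rigid}
For every $q\ge2$ and odd prime $p$, there are $k$ and $\psi\in T_k(K_{qp})$ such that every graph $G$ on $n$ nodes with $\dist(\psi,T_k(G))\le p^{-3}$ contains $n/q-O(n/\sqrt p)$ node-disjoint copies of $K_q$. The implied constant depends only on $q$.
\end{lem}
\begin{proof}
In the complete graph on $[q]\times\bbZ/p\bbZ$, consider the matchings
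\[
R_{i,t}=\bigl\{\{(i,a),(i,b)\}\colon a\ne b,\ a+b=t\bigr\},\qquad
M_{ij}=\bigl\{\{(i,a),(j,a)\}\colon a\in\bbZ/p\bbZ\bigr\},
\]
where $i\ne j$ are in $[q]$ and $t\in\bbZ/p\bbZ$. Let $\psi$ be the crop they define. Put $Y_i=\bigcup_tR_{i,t}$ and $M=\bigcup_{i\ne j}M_{ij}$. Each $R_{i,t}$ has rank $(p-1)/2$. The composition of two distinct reflections of $\bbZ/p\bbZ$ is a nonzero translation, so $R_{i,t}\cup R_{i,t'}$ has rank $p-1$ for $t\neq t'$, as does $Y_i$.

From now on, the same letters denote edge sets of $G$ whose crop is within $p^{-3}$ of $\psi$. With $\eta=n/\sqrt p$, the values of $\psi$ give
\begin{equation}\label{eq:ranks}
\begin{gathered}
r(Y_i)=\frac nq+O(\eta),\qquad r(M)=n-\frac nq+O(\eta),\qquad
r\Bigl(\bigcup_iY_i\Bigr),\ r(M\cup Y_i)=n+O(\eta),\\
r(Y_i\cup Y_j),\ r(M_{ij}\cup Y_i),\ r(M_{ij}\cup Y_i\cup Y_j)=\frac{2n}q+O(\eta).
\end{gathered}
\end{equation}

First we show that $Y_i$ has $O(\eta)$ nontrivial components. For such a component $C$, let $r_C(X)$ be the rank of the set of edges of $X$ inside $C$. For $t\ne t'$, the integers
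\[
r_C(R_{i,t})+r_C(R_{i,t'})-r_C(R_{i,t}\cup R_{i,t'})\qquad\text{and}\qquad r_C(Y_i)-r_C(R_{i,t}\cup R_{i,t'})
\]
are nonnegative, and their sums over $C$ are at most $3n/p^3$ and $2n/p^3$. So for all but $O(n/p)$ components $C$, they vanish for all pairs $t\ne t'$. Inside such a $C$ the sets $R_{i,t}$ are pairwise disjoint, and at most one of them is empty. Thus $\binom{|C|}2\ge p-1$, whence $|C|\ge\sqrt p$. This proves the assertion.

Let $Z_i$ be the set of nodes touched by $Y_i$. By~\eqref{eq:touch} and~\eqref{eq:ranks}, we have $|Z_i|=n/q+O(\eta)$ and $|\bigcup_iZ_i|\ge n-O(\eta)$. So all but $O(\eta)$ nodes lie in exactly one $Z_i$.

The set $M$ has $n/q+O(\eta)$ components. Those that miss $Z_i$ are also components of $M\cup Y_i$, so their number is $O(\eta)$. Comparing with $|Z_i|$, we see that all but $O(\eta)$ components of $M$ meet $Z_i$ in exactly one node. It follows that $n/q-O(\eta)$ components of $M$ have the form $\{v_1,\dots,v_q\}$, where $v_i$ lies in $Z_i$ and in no other $Z_j$.

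If $M_{ij}$ touches $s$ nodes outside $Z_i\cup Z_j$, then $r(M_{ij}\cup Y_i\cup Y_j)\ge r(Y_i\cup Y_j)+s/2$, so $s=O(\eta)$. On the other hand, $M_{ij}\cup Y_i$ touches at least $2n/q-O(\eta)$ nodes by~\eqref{eq:touch} and~\eqref{eq:ranks}. Hence $M_{ij}$ touches all but $O(\eta)$ nodes of $Z_j$. Thus, in all but $O(\eta)$ of the above components, $M_{ij}$ touches $v_j$ and no $v_l$ with $l\ne i,j$. Since $M_{ij}\subseteq M$, this forces $v_iv_j\in M_{ij}$. Applying this to all pairs $i,j$, we find that $n/q-O(\eta)$ of the components are cliques.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(a) Condition (H1) always holds, since $T_k(G_n)\subseteq T_k(K_n)$. Suppose that $(G_n)$ is tileable, and let $\psi\in T_k(K_m)$. Copying the edge sets that define $\psi$ into each clique of an almost perfect $K_m$-tiling gives the crop $(1-o(1))\psi$. This proves (H2). The converse follows from Lemma~\ref{lem:rigid}, as $p$ can be arbitrarily large.

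(b) Suppose that $(G_n)$ is tileable and hole-free. To prove (H1), let $\psi_n\in Q_k(G_n)$, fix $N$ and $\eps>0$, and take the pattern given by Lemma~\ref{lem:topattern}. Call a list \emph{frequent} if it occurs at $\eps n$ or more nodes. Suppose that two frequent lists, possibly both empty, are disjoint, and let $Z$ and $Z'$ be the sets of nodes where they occur. All edges between $Z$ and $Z'$ are in $F$. If we choose $s=\lfloor\eps n/(kN+2)\rfloor$ nodes of $Z$, then at least $s$ nodes of $Z'$ are neither chosen nor adjacent to a chosen node. This gives a hole of size $s$, which is impossible for large $n$. So replacing all infrequent lists by $[k]$ yields an intersecting pattern, and $\dist(\psi_n,\bQ_k)\le1/N+2^k\eps$ for large $n$.

To prove (H2), let $P$ be an intersecting pattern on $m$ nodes. Put a copy of $P$ on each clique of an almost perfect $K_m$-tiling of $G_n$, and give the list $[k]$ to the uncovered nodes. We get an intersecting pattern $P_n$ of degree less than $m$, with $\psi_{P_n}\to\psi_P$. For each $d$, tileability implies that only $o(n)$ nodes have degree less than $d$. Hence $\dist(\psi_P,Q_k(G_n))\to0$ by Lemma~\ref{lem:tocoloring}.

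Conversely, suppose that $Q_k(G_n)\hto\bQ_k$ for every $k$. Then $(G_n)$ has the same quotient limit as $(K_n)$, hence the same crop limit, and it is tileable by (a). Suppose that infinitely many $G_n$ have a hole $(Z,Z')$ of size at least $\eps n$. Give color $1$ to the edges meeting $Z$, and color $2$ to the others. The first color misses $Z'$ and the second misses $Z$, so both have normalized rank at most $1-\eps$. But in an intersecting $2$-pattern some color is on every list, so $\max\{\psi(\{1\}),\psi(\{2\})\}=1$ for all $\psi\in\bQ_2$. This is a contradiction.
\end{proof}

For Erdős--Rényi graphs, the theorem gives the exact range of edge probabilities.

\begin{cor}\label{cor:gnp}
If $p_n=n^{-o(1)}$, then almost surely $Q_k(\bbG(n,p_n))\hto\bQ_k$ for every $k$. Otherwise this almost surely fails.
\end{cor}
\begin{proof}
Let $p=p_n=n^{-o(1)}$ and $s=\lceil\sqrt n\rceil$. By Chernoff's inequality, the probability that some two disjoint $s$-sets are joined by fewer than $ps^2/2$ edges is at most $n^{2s}e^{-ps^2/8}$, which is summable. So almost surely, for large $n$, there is no such pair. Then there is no hole of size $s$, and by averaging, every set $Z$ of at least $2s$ nodes contains a node with at least $p(|Z|-1)/2$ neighbors in $Z$. Iterating, we see that for fixed $q$ and large $n$, every set of $n^{2/3}$ nodes contains a $K_q$. A greedy choice of cliques shows tileability.

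If $p_n\le n^{-\alpha}$ for some $\alpha>0$ and infinitely many $n$, choose $q$ with $\alpha\binom q2\ge q+2$. For these $n$, a $K_q$ exists with probability at most $n^{-2}$, so almost surely the sequence is not tileable.
\end{proof}

\section{Sequences converging to a graphon}

\subsection{Graphons that force convergence}

By~\cite[Theorem 5.2]{BBLTseq}, the sequence $(\rho_{G_n})$ is quotient-convergent whenever $G_n\to W$ and $W>0$ almost everywhere. Positivity can be replaced by a weaker condition, which is also necessary.

\begin{thm}\label{thm:force}
Let $W$ be a graphon.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item The sequence $(\rho_{G_n})$ is crop-convergent for every $G_n\to W$ if and only if $W$ has no zero square of positive measure. The limit sets are then $\bT_k$.
\item The sequence $(\rho_{G_n})$ is quotient-convergent for every $G_n\to W$ if and only if $W$ has no zero rectangle of positive measure. The limit sets are then $\bQ_k$.
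\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $W$ has no zero square of positive measure. We show by induction on $q\geq2$ that $t(K_q,W;\one_I)>0$ whenever $\lambda(I)>0$, where all $q$ weights are $\one_I$. For $q=2$ this is the hypothesis. It also implies that the set $I_x=\{y\in I\colon W(x,y)>0\}$ has positive measure for all $x$ in a subset of $I$ of positive measure. Applying the induction hypothesis to these sets $I_x$ and integrating over $x$ completes the induction.

Let $G_n\to W$. If infinitely many $G_n$ had a $K_q$-free set of $\eps n$ nodes, then a subsequence of these sets would have a density $g\ne0$, and Lemma~\ref{lem:count} would give $t(K_q,W;\one_{\{g>0\}})=0$. So there are no such sets, and a greedy choice of cliques shows that $(G_n)$ is tileable. Likewise, holes of linear size would produce a zero rectangle of positive measure. Theorem~\ref{thm:complete} now gives the ``if'' parts.

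Conversely, let $I\times J$ be a zero rectangle of positive measure, and let $G_n=\bbG(n,W)$. Almost surely there is no edge between $V_n(I)$ and $V_n(J)$, so $(G_n)$ is not hole-free. If $I=J$, then a clique has at most one node in $V_n(I)$, so tileability fails for $q>1/\lambda(I)$. Let $G_n^+$ be the union of $G_n$ and $\bbG(n,1/\log n)$. Almost surely only $o(n^2)$ edges are added, and $(G_n^+)$ is tileable and hole-free by the proof of Corollary~\ref{cor:gnp}. The sequence that alternates between $G_n$ and $G_n^+$ converges to $W$. By Theorem~\ref{thm:complete}, it is not quotient-convergent, and if $I=J$, it is not even crop-convergent.
\end{proof}

\begin{ex}
The condition in (b) is much weaker than positivity, as a classical construction shows (see~\cite{EO}). Let $C=-C$ be a dense open subset of $\mathbb R/\bbZ$ of measure less than $\eps$, and let $W(x,y)=\one_C(x-y)$. If $\lambda(I)\lambda(J)>0$, then $t\mapsto\lambda(I\cap(J+t))$ is continuous and not identically zero. So its integral over $C$, which equals $\int_{I\times J}W$, is positive. Thus $W$ forces quotient-convergence, although it vanishes outside a set of measure less than $\eps$.
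\end{ex}

\subsection{The cycle matroid of a graphon}

Next we define a limit object for an arbitrary graphon $W$; matroids of graphons are also the subject of~\cite[Problem 10.13]{Lsub}. Let $\Gamma$ be the direct sum of countably many groups of order $2$, and let $\Gamma_j$ be the sum of the first $j$. Let $\Omega$ be the set of points of $[0,1]^\Gamma$ with distinct coordinates, equipped with the product measure $\mu$. The shift $(\gamma\omega)_\delta=\omega_{\gamma+\delta}$ is a free measure-preserving action of $\Gamma$ on $\Omega$. Our ground set is
\[
E_W=\bigl\{\{\omega,\omega'\}\colon \omega\ne\omega',\ W(\omega_0,\omega'_0)>0\bigr\}.
\]
Let $X\subseteq E_W$ be a Borel set. A point $\omega$ is \emph{$X$-heavy} if its neighbors in $X$ form a set of positive measure. Let $C_X(\omega)$ be the set of points that can be reached from $\omega$ along edges of $X$ without leaving the orbit $\Gamma\omega$. Put $c_X(\omega)=1/|C_X(\omega)|$ if this set is finite and contains no $X$-heavy point, and $c_X(\omega)=0$ otherwise. We define
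\[
\rho_W(X)=1-\int_\Omega c_X\,d\mu .
\]
Apart from the heavy points, this is the formula of~\cite{Lgraphing} for graphings.

\begin{thm}\label{thm:main}
For every graphon $W$, the setfunction $\rho_W$ is increasing and submodular, and the following hold.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $G_n\to W$, then one can delete $o(n^2)$ edges from $G_n$ so that the resulting graphs $G'_n$ have $\rho_{G_n'}$ quotient-converging to $\rho_W$.
\item Almost surely $\rho_{\bbG(n,W)}$ quotient-converges to $\rho_W$, and this remains true after the deletion of any $o(n^2)$ edges.
\end{enumerate}
\end{thm}

By (b), no other limit could serve in (a) for all sequences. We prove the theorem by comparing both $\rho_W$ and the finite graphs with a third object, built from patterns.

\subsubsection{Patterns in a graphon}

Fix $k$, and let $D=\{x\colon\int W(x,y)\,dy>0\}$. A \emph{template} is a family $\cI=(I_S\colon S\subseteq[k])$ of subsets of $[0,1]$ such that
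\begin{itemize}\itemsep0em
\item $I_\emptyset=[0,1]\setminus D$, $I_{[k]}=D$, and $I_S\subseteq D$ for $S\neq\emptyset$;
\item $I_S\times I_{S'}$ is a zero rectangle whenever $S\cap S'=\emptyset$.
\end{itemize}
A pattern on $[m]$ \emph{fits} $x\in[0,1]^m$ and $\cI$ if $x_v\in I_{L(v)}$ for every node $v$, and $W(x_u,x_v)>0$ for every $uv\in F$. The \emph{default list} of $v$ is $[k]$ if $x_v\in D$, and $\emptyset$ otherwise. The pattern with default lists and no edges always fits.

A \emph{$W$-pattern} of order $m$ is a Borel map assigning a $k$-pattern $P(x)$ on $[m]$ to each $x\in[0,1]^m$, so that for some template $\cI$, the pattern $P(x)$ fits $x$ and $\cI$ for almost all $x$. Its \emph{value} is $\int\psi_{P(x)}\,dx$. Let $\bQ_k(W)$ be the closure of the set of all values. The graphons $W$ and $\oW$ have the same zero rectangles, so up to null sets they have the same set $D$ and the same templates. Hence
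\begin{equation}\label{eq:incl}
\bQ_k(W)\subseteq\bQ_k(\oW).
\end{equation}

\subsubsection{Quotients of the limit object}

\begin{lem}\label{lem:object}
The setfunction $\rho_W$ is increasing and submodular, and the closure of $Q_k(\rho_W)$ is $\bQ_k(W)$.
\end{lem}
\begin{proof}
Define $c_{X,j}$ like $c_X$, using $\Gamma_j$ in place of $\Gamma$. Then $c_{X,j}$ decreases to $c_X$ as $j\to\infty$. Let $r_j(X,\omega)$ be the rank of the graph formed by the edges of $X$ inside $\Gamma_j\omega$, together with edges joining the $X$-heavy points of $\Gamma_j\omega$ to a new node. We have $r_j(X,\omega)=2^j-\sum_{\gamma\in\Gamma_j}c_{X,j}(\gamma\omega)$, so
\begin{equation}\label{eq:window}
\rho_W(X)=\lim_{j\to\infty}2^{-j}\int r_j(X,\omega)\,d\mu(\omega).
\end{equation}
The graph assigned to $X\cup Y$ is the union of the graphs assigned to $X$ and $Y$. Hence $r_j(\cdot,\omega)$ is increasing and submodular, and so is $\rho_W$.

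Let $\bX$ be a Borel partition of $E_W$ into $k$ classes, and put $L(\omega)=\{i\colon\omega\text{ is $X_i$-heavy}\}$. Note that $L(\omega)=\emptyset$ exactly when $\omega_0\notin D$. By Fubini's theorem, both endpoints of $\mu^2$-almost every edge of $X_i$ are $X_i$-heavy. Let $p_S(x)$ be the conditional probability of $L(\omega)=S$ given $\omega_0=x$. Then $\iint p_S(x)W(x,y)p_{S'}(y)\,dx\,dy=0$ whenever $S\cap S'=\emptyset$. So the sets $I_S=\{p_S>0\}$ for $S\ne[k]$, and $I_{[k]}=D$, form a template $\cI$.

Consider the random pattern on $\Gamma_j$ in which $\gamma$ has the list $L(\gamma\omega)$, and $\gamma\gamma'\in F_i$ if $\{\gamma\omega,\gamma'\omega\}\in X_i$. Almost surely it fits $\omega|_{\Gamma_j}$ and $\cI$. Apply Lemma~\ref{lem:pure} to the conditional probabilities of its finitely many outcomes, given $\omega|_{\Gamma_j}$. We obtain a $W$-pattern whose value at $A$ is $2^{-j}\int r_j(X_A,\omega)\,d\mu$. By~\eqref{eq:window}, $\rho_W/\bX\in\bQ_k(W)$.

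Conversely, let $P$ be a $W$-pattern of order $m$, with template $\cI$ and value $\psi$. After a change on a null set, $P(x)$ fits for all $x$. We can replace $P$ by a $W$-pattern of order $2^j$ by applying it to consecutive blocks of $m$ coordinates and giving default lists to the remaining nodes. This changes the value by at most $m/2^j$. So we may assume that $m=2^j$ and that the node set is $\Gamma_j$.

Fix $\delta\in\Gamma\setminus\Gamma_j$, and let $R=\{\omega\colon\omega_\delta=\min_{\gamma\in\Gamma_j}\omega_{\delta+\gamma}\}$. This set meets every $\Gamma_j$-orbit exactly once, and it is independent of $\omega|_{\Gamma_j}$. For each $\omega\in R$, place the pattern $P(\omega|_{\Gamma_j})$ on $\Gamma_j\omega$, with node $\gamma$ at $\gamma\omega$. This defines Borel sets $F_i\subseteq E_W$ and lists $L(\omega)$, with $\omega_0\in I_{L(\omega)}$. Let $f_A(\omega)=1/|C|$ if the component $C$ of $F_A$ containing $\omega$ is $A$-free, and $f_A(\omega)=0$ otherwise. Then $\psi(A)=1-\int f_A\,d\mu$.

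For $0<\eta<1/k$, let $H_i=\{\omega\colon(i-1)\eta\le\omega_\delta<i\eta\}$ and $H=H_1\cup\dots\cup H_k$. These sets are independent of $\omega_0$. Color $E_W$ by the first applicable rule among the following:
\begin{itemize}\itemsep0em
\item an edge of $F_i$ gets color $i$;
\item an edge from $\omega\notin H$ to $H_i$ gets color $i$ if $i\in L(\omega)$;
\item an edge whose endpoints have intersecting lists gets their smallest common color;
\item any other edge gets color $1$.
\end{itemize}
Let $\bX$ be the resulting partition. For an edge $\{\omega,\omega'\}$ colored by the last rule, $(\omega_0,\omega'_0)$ lies in a fixed null set, by the definition of a template. So for almost every $\omega$, no such edge lies inside $\Gamma\omega$, and each point of $\Gamma\omega$ has only a null set of neighbors along such edges. Apart from these edges and those of $F$, every edge at a point $\omega\notin H$ has a color from $L(\omega)$. If $i\in L(\omega)$, then $\omega_0\in D$, so $\omega$ is $X_i$-heavy by the second rule. It follows that $c_{X_A}(\omega)=f_A(\omega)$ for almost every $\omega$ with $\Gamma_j\omega\cap H=\emptyset$. Thus $\|\rho_W/\bX-\psi\|\le mk\eta$, and $\eta$ can be arbitrarily small.
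\end{proof}

\subsubsection{Graphs with random types}

Call a sequence $(G_n)$ \emph{adapted} if $\|W_{G_n}-W\|_\square\to0$ and $W(x_u,x_v)>0$ for every edge $uv$ of $G_n$. In the next two lemmas, ``almost surely'' refers to the types alone, and the conclusion holds for all adapted sequences simultaneously. Observe that for any given template, almost surely no edge of an adapted sequence joins $V_n(I_S)$ to $V_n(I_{S'})$ with $S\cap S'=\emptyset$. In particular, the nodes outside $V_n(D)$ are isolated.

\begin{lem}\label{lem:upper}
Almost surely, if $(G_n)$ is adapted and $\psi_n\in Q_k(G_n)$, then every limit point of $(\psi_n)$ belongs to $\bQ_k(W)$.
\end{lem}
\begin{proof}
The templates form a separable space under the distance $\sum_S\lambda(I_S\triangle I'_S)$. Fix a countable dense family. We may assume that all the sets in its templates satisfy the conclusion of Lemma~\ref{lem:types}.

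For a template $\cI'$ in this family, an integer $\Delta\ge0$ and a rational vector $\phi\in\mathbb R^{2^k}$, let $\xi_n$ be the minimum of $\|\psi_P-\phi\|$ over the patterns $P$ of degree at most $\Delta$ that fit $(y_1,\dots,y_n)$ and $\cI'$. This does not depend on the order of the $y_v$. Choosing the first minimizer in a fixed ordering defines a $W$-pattern, whose value is within $\bbE\xi_n$ of $\phi$. If one $y_v$ is changed, then we can restore the fit by deleting the edges at $v$ and giving $v$ its default list. So $\xi_n$ changes by at most $(\Delta+1)/n$, and the bounded differences inequality~\cite{McD} gives
\[
\Pr\bigl(|\xi_n-\bbE\xi_n|>t\bigr)\le2\exp\bigl(-2t^2n/(\Delta+1)^2\bigr).
\]
Hence, almost surely, for all the countably many choices of $\cI'$, $\Delta$ and $\phi$, we have
\begin{equation}\label{eq:conc}
\dist(\phi,\bQ_k(W))\le\bbE\xi_n=\xi_n+o(1).
\end{equation}

Now let $(G_n)$ be adapted, and pass to a subsequence along which $\psi_n\to\psi$. Fix $N$ and $\eps>0$, and take the patterns given by Lemma~\ref{lem:topattern}. We may assume that for every $S\subseteq[k]$, the set of nodes with list $S$ has a density $g_S$; these densities add up to $1$. If $S\cap S'=\emptyset$, then at most $kNn$ edges join the corresponding node sets, so $\{g_S>0\}\times\{g_{S'}>0\}$ is a zero rectangle. Taking $S=\emptyset$ and all $S'$, we get $g_\emptyset=0$ almost everywhere on $D$. For $S\neq\emptyset$, we have $g_S=0$ almost everywhere outside $D$, because isolated nodes have empty lists. So the sets $I_S=\{g_S>0\}\cap D$ for $S\ne\emptyset,[k]$ define a template $\cI$, and $g_S$ vanishes almost everywhere outside $I_S$ for every $S$.

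Choose $\cI'$ from the countable family within distance $\eps$ of $\cI$. The number of nodes $v$ with $x_v\notin I'_{L(v)}$ is
\[
n\sum_S\int_{[0,1]\setminus I'_S}g_S+o(n)\le\eps n+o(n).
\]
Giving default lists to these nodes yields a pattern that fits the types and $\cI'$. So for $\Delta=kN$ and every rational $\phi$, we have $\xi_n\le\|\phi-\psi\|+1/N+\eps+o(1)$ along the subsequence. By~\eqref{eq:conc}, $\dist(\psi,\bQ_k(W))\le2\|\phi-\psi\|+1/N+\eps$, which can be made arbitrarily small.
\end{proof}

The following lemma is a colored analogue of the lower semicontinuity of tiling numbers proved in~\cite{HHP}.

\begin{lem}\label{lem:lower}
Almost surely, if $(G_n)$ is adapted and $\psi\in\bQ_k(\oW)$, then $\dist(\psi,Q_k(G_n))\to0$.
\end{lem}
\begin{proof}
By separability, it suffices to consider the value $\psi$ of a single $\oW$-pattern $P$. Let $m$ be its order and $\cI$ its template, which we may take to be a template for $W$. We may assume that the conclusion of Lemma~\ref{lem:types} holds for the sets $I_S$ and for all dyadic intervals.

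Let $0<\eps<1$, and divide $[0,1]^m$ into dyadic boxes $B=J_1\times\dots\times J_m$ of side $2^{-j}$. Call $B$ \emph{good} if there is a pattern $P_B$ such that the set $\{x\in B\colon P(x)\ne P_B\}$ has measure less than $\eps^m\lambda(B)$. By the Lebesgue density theorem, we can fix $j$ so that the good boxes have total measure at least $1-\eps$. Then
\begin{equation}\label{eq:boxes}
\Bigl\|\psi-\sum_{B\text{ good}}\lambda(B)\,\psi_{P_B}\Bigr\|\le2\eps .
\end{equation}
Each dyadic interval $J$ of length $2^{-j}$ occurs as the side $J_u$ of $B$ for exactly $M=m2^{j(m-1)}$ pairs $(B,u)$. Distribute the nodes of $V_n(J)$ among these pairs according to their residues modulo $M$. We obtain disjoint sets $Z_{B,u}$, where $Z_{B,u}$ has density $\one_{J_u}/M$ and size $\lambda(B)n/m+o(n)$.

Let $B$ be good, and let $F$ and $L$ be the graph and the lists of $P_B$. Take a maximal family of node-disjoint copies of $F$ in $G_n$ in which each node $u$ is mapped into $Z_{B,u}\cap V_n(I_{L(u)})$. We claim that for large $n$ there are at least $(1-\eps)\lambda(B)n/m$ copies. Otherwise, along a subsequence, the unused nodes of $Z_{B,u}$ have a density $g_u\le\one_{J_u}/M$ with $\int g_u\ge\eps\lambda(J_u)/M$, for each $u$. The product of the sets $\{g_u>0\}$ then has measure at least $\eps^m\lambda(B)$, so it meets $\{x\colon P(x)=P_B\}$ in a set of positive measure. Writing $h_u=g_u\one_{I_{L(u)}}$, we get $t(F,\oW;h)>0$. By Lemma~\ref{lem:hull}, $t(F,W;h)>0$, and Lemma~\ref{lem:count} supplies a further copy. This contradicts maximality and proves the claim.

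Place $P_B$ on each of the selected copies, for all good $B$. Give default lists to the remaining nodes, of which there are at most $2\eps n+o(n)$. By the claim and~\eqref{eq:boxes}, the resulting pattern $P_n$ satisfies $\|\psi_{P_n}-\psi\|\le5\eps+o(1)$, and its degree is less than $m$. Every node $v$ has $x_v\in I_{L(v)}$, so the endpoints of every edge of $G_n$ have intersecting lists, and nodes with a nonempty list lie in $V_n(D)$. For each fixed $d$, only $o(n)$ nodes of $V_n(D)$ have degree less than $d$. Indeed, otherwise Lemma~\ref{lem:count} would give a zero rectangle $I\times[0,1]$ with $I\subseteq D$ and $\lambda(I)>0$. Lemma~\ref{lem:tocoloring} now yields $\dist(\psi,Q_k(G_n))\le8\eps+o(1)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Lemma~\ref{lem:object}. By Lemmas~\ref{lem:upper} and~\ref{lem:lower} and by~\eqref{eq:incl}, almost surely every adapted sequence satisfies (H1) and (H2) with $K=\bQ_k(W)$, for every $k$. So by Lemma~\ref{lem:object}, its rank functions quotient-converge to $\rho_W$. The sequence $\bbG(n,W)$ is almost surely adapted by Lemma~\ref{lem:types}, and deleting $o(n^2)$ edges preserves this. This proves (b). Applying the two lemmas to this sequence also gives the reverse of~\eqref{eq:incl}, so that
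\begin{equation}\label{eq:hulleq}
\bQ_k(W)=\bQ_k(\oW).
\end{equation}

For (a), label the nodes so that $\|W_{G_n}-W\|_\square\to0$, and let $U$ be the indicator of $\{W=0\}$. Fix types for which Lemmas~\ref{lem:upper} and~\ref{lem:lower} hold for all $k$, and $\|U_n-U\|_1\to0$. Delete every edge $uv$ with $W(x_u,x_v)=0$. The number of deleted edges is
\[
\frac{n^2}2\int W_{G_n}U_n=\frac{n^2}2\Bigl(\int W_{G_n}U+o(1)\Bigr)=\frac{n^2}2\Bigl(\int WU+o(1)\Bigr)=o(n^2),
\]
where the second equality follows by approximating $U$ in $L^1$ with step functions. The remaining graphs form an adapted sequence.
\end{proof}

\begin{rem}
The bound $o(n^2)$ in (a) cannot be replaced by any fixed function $f(n)=o(n^2)$. Let $G_n$ consist of disjoint cliques of order about $s$, where $s=o(n)$, $s\to\infty$ and $f(n)=o(ns)$. These graphs converge to $W=0$, for which $\rho_W=0$. After the deletion of $f(n)$ edges, all but $o(n)$ nodes keep half of their neighbors, so the normalized total rank still tends to $1$.
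\end{rem}

\begin{rem}
Since $\bbG(n,1)=K_n$, the limit in Theorems~\ref{thm:complete}(b) and~\ref{thm:force}(b), and thus in~\cite[Theorem 5.2]{BBLTseq}, is $\rho_W$ with $W\equiv1$. This setfunction is defined in terms of the measure and the orbits alone. By Dye's theorem~\cite{Dye}, the ergodic hyperfinite measure-preserving equivalence relations on atomless standard probability spaces are all isomorphic modulo null sets. So we may replace $\Omega$ by the circle $\mathbb R/\bbZ$, and the orbits by the cosets of the rationals. The limit is then a setfunction on the complete graph on the circle: the rank of a Borel graph $X$ is $1-\int c_X$, where components are formed using edges of rational length, and a component contributes only if it is finite and has no heavy point. Continuous analogues of the lattice of flats of $K_n$ were constructed by Björner~\cite{Bj} and Haiman~\cite{Ha}.
\end{rem}

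\subsection{Graphons with the same limit}

It remains to determine how much of $W$ can be recovered from the limit.

\begin{thm}\label{thm:unique}
For two graphons $W$ and $W'$, the sets $Q_k(\rho_W)$ and $Q_k(\rho_{W'})$ have the same closure for every $k$ if and only if $\delta_\square(\oW,\overline{W'})=0$.
\end{thm}
\begin{proof}
If $\delta_\square(\oW,\overline{W'})=0$, then $\bbG(n,\oW)$ and $\bbG(n,\overline{W'})$ have the same distribution as unlabeled graphs. So $\bQ_k(\oW)=\bQ_k(\overline{W'})$ by Theorem~\ref{thm:main}(b), and we conclude by~\eqref{eq:hulleq} and Lemma~\ref{lem:object}.

Conversely, suppose that $\bQ_k(W)=\bQ_k(W')$ for all $k$, and let $\eps>0$. Choose finitely many zero rectangles of $W$ that cover $\{\oW=0\}$ up to measure $\eps/2$. Put $J_0=[0,1]\setminus D$. Partition $D$ into sets $J_1,\dots,J_q$, where $q\ge2$, of measure at most $\eps/2$, so that each part is contained in or disjoint from each side of the chosen rectangles. Let $\cE$ be the set of unordered pairs $ab$ with $a,b\in[q]$ such that $a=b$ or $J_a\times J_b$ is not a zero rectangle. Let $L_a$ be the set of pairs in $\cE$ that contain $a$; in particular $L_0=\emptyset$. The sets $L_0,\dots,L_q$ are distinct. Let $U$ be the indicator of the union of the rectangles $J_a\times J_b$ with $L_a\cap L_b\ne\emptyset$. Then
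\[
\oW\le U\ \text{ almost everywhere},\qquad\text{and}\qquad\int U\le\int\oW+\eps .
\]

Use $\cE\times[N]$ as the set of colors. Assigning the list $L_a\times[N]$ to the points of $J_a$ defines a $W$-pattern of order $1$; let $\psi$ be its value. Take a sequence $G_n\to W'$ whose rank functions quotient-converge to $\rho_{W'}$. By assumption, $G_n$ has colorings $(X_{e,t})$ whose quotients tend to $\psi$. Put $X_e=\bigcup_tX_{e,t}$. Since $\psi(\{(e,t)\})=\psi(\{e\}\times[N])$, we have $r(X_e)-r(X_{e,t})=o(n)$. So all but $o(n)$ components of $X_e$ are connected in each of the $N$ disjoint sets $X_{e,t}$, and such a component, if nontrivial, has more than $N$ nodes. Thus $X_e$ has at most $n/N+o(n)$ nontrivial components.

Now let $N$ tend to infinity slowly with $n$. By~\eqref{eq:touch}, for every $A\subseteq\cE$, the number of nodes touched by $\bigcup_{e\in A}X_e$ is
\[
n\sum_{a\colon L_a\cap A\ne\emptyset}\lambda(J_a)+o(n).
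\]
Let $Z_a$ be the set of nodes $v$ with $\{e\colon X_e\text{ touches }v\}=L_a$. By inclusion--exclusion, $|Z_a|=\lambda(J_a)n+o(n)$. Every edge of $G_n$ belongs to some $X_e$, so there is no edge between $Z_a$ and $Z_b$ if $L_a\cap L_b=\emptyset$. Pass to densities of the sets $Z_a$, and apply Lemma~\ref{lem:pure}. We get a partition $J'_0,\dots,J'_q$ of $[0,1]$ with $\lambda(J'_a)=\lambda(J_a)$, such that $J'_a\times J'_b$ is a zero rectangle of $W'$ whenever $L_a\cap L_b=\emptyset$.

The step function $U'$ defined like $U$ from this partition satisfies $\delta_\square(U,U')=0$ and $\overline{W'}\le U'$ almost everywhere. Hence $\int\overline{W'}\le\int\oW+\eps$. Since $\eps$ is arbitrary and the roles of $W$ and $W'$ are symmetric, $\int\overline{W'}=\int\oW$. Therefore
\[
\delta_\square(\oW,\overline{W'})\le\|U-\oW\|_1+\|U'-\overline{W'}\|_1=2\Bigl(\int U-\int\oW\Bigr)\le2\eps ,
\]
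which proves the theorem.
\end{proof}

Theorem~\ref{thm:complete} describes all sequences whose limit is $\rho_W$ when $\oW\equiv1$. We do not know a comparable description for other hulls.

\begin{prob}
For a general graphon $W$, find a combinatorial characterization of the sequences $G_n\to W$ for which $\rho_{G_n}$ quotient-converges to $\rho_W$ without the deletion of any edges.
\end{prob}

\end{document}
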